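\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Supersaturation fails for the Gowers--Long problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(v,e)$-configuration is a set of $e$ edges spanning at most $v$ vertices. Gowers and Long conjectured that for every $e$ there is $\eps>0$ such that every large $3$-uniform hypergraph with $n$ vertices and $n^{2-\eps}$ edges contains an $(e+4,e)$-configuration. A random hypergraph of this size contains $n^{4-O(\eps)}$ of them.

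We show that the counting form of the conjecture is false: there are linear hypergraphs with $n^{2-o(1)}$ edges and only $O(n^{3.99})$ $(11,7)$-configurations. We also show that $(10,6)$-configurations do not satisfy polynomial supersaturation. Finally, we prove that conditional copying and Shannon's inequalities cannot force $e$ edges on fewer than $e+\log_2e+2$ vertices. This matches a theorem of Janzer, Methuku, Milojevi\'c and Sudakov up to an additive constant.
\end{abstract}

\section{Introduction}

A common way to show that a dense structure contains a given pattern is to show that it contains nearly as many copies as a random structure of the same density. This paper concerns a well-known Tur\'an-type problem for which that strategy turns out to be impossible. A \emph{$(v,e)$-configuration} in a $3$-uniform hypergraph is a set of $e$ edges whose union has at most $v$ vertices. We write $f(n,v,e)$ for the largest number of edges in an $n$-vertex $3$-uniform hypergraph with no such configuration. The study of this function has been guided by the following conjecture.

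\begin{conjecture}[Brown, Erd\H os and S\'os \cite{BES}]
For every $e\ge3$, we have $f(n,e+3,e)=o(n^2)$.
\end{conjecture}

Ruzsa and Szemer\'edi \cite{RS} proved the case $e=3$, and also showed that $f(n,6,3)\ge n^{2-o(1)}$. For general $e$, S\'ark\"ozy and Selkow \cite{SS} obtained the bound $o(n^2)$ with $e+\lfloor\log_2e\rfloor+2$ vertices. Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} lowered this to $e+O(\log e/\log\log e)$. These proofs use regularity and save very little over $n^2$. A saving of a power of $n$ is known in the following form.

\begin{theorem}[Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS}]\label{thm:JMMS}
For every $e\ge3$ there is $\eps>0$ such that $f(n,e+\lfloor\log_2e\rfloor+38,e)=O(n^{2-\eps})$.
\end{theorem}

This theorem was motivated by a much stronger prediction.

\begin{conjecture}[Gowers and Long \cite{GL}]\label{conj:GL}
For every $e\ge3$ there is $\eps>0$ such that $f(n,e+4,e)=O(n^{2-\eps})$.
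\end{conjecture}

A standard reduction lets one assume that the hypergraph is \emph{linear}, meaning that any two edges share at most one vertex. A random hypergraph with $\delta n^2$ edges has on the order of $\delta^en^4$ $(e+4,e)$-configurations. The counting form of Conjecture~\ref{conj:GL} therefore asks for \emph{polynomial supersaturation}: a constant $C=C(e)$ such that every linear hypergraph with $\delta n^2$ edges, where $n^{-1/C}\le\delta\le1/C$, has at least $\delta^Cn^4$ such configurations. For $e=4$ this is true, as one sees by counting four-cycles in an auxiliary graph. Counts of this type also drive the proof of Theorem~\ref{thm:JMMS}.

Our main result refutes the counting form of the conjecture. The number of configurations can fall short of the random value by a fixed power of $n$, even at density $n^{-o(1)}$.

\begin{theorem}\label{thm:main}
For all large $n$, there is a linear $3$-uniform hypergraph with $n$ vertices and at least $n^2\exp(-O((\log n)^{2/3}))$ edges in which the number of $(11,7)$-configurations is at most $n^{4-1/73+o(1)}$.
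\end{theorem}

Gowers and Long singled out $e=5$ and $e=6$ as being out of reach. Polynomial supersaturation also fails in the second of these cases.

\begin{theorem}\label{thm:six}
There is $c>0$ such that the following holds for all small $\delta>0$ and all $n\ge n_0(\delta)$. There is a linear $3$-uniform hypergraph with $n$ vertices and at least $\delta n^2$ edges in which the number of $(10,6)$-configurations is at most $\delta^{c\sqrt{\log(1/\delta)}}n^4$.
\end{theorem}

Both theorems would follow from the existence of sets of density $M^{-o(1)}$ in $[M]=\{1,\dots,M\}$ with only trivial solutions to $2x+2y=3z+w$, since such sets would refute Conjecture~\ref{conj:GL} itself (see \cite{GL,KSW}). Whether they exist is a question of Ruzsa \cite{Ruzsa}. Our constructions are unconditional.

The same method turns any additive construction of the following kind into one with a strictly better exponent. A set of integers is \emph{hexagon-free} if it does not contain $c\pm d_1,c\pm d_2,c\pm d_3$ for any integers with $d_1+d_2+d_3=0$ and $(d_1,d_2,d_3)\ne0$. Vajpeyi \cite{Vaj} showed that hexagon-free subsets of $[M]$ of size $M^{1-\theta-o(1)}$ give $f(n,11,7)\ge n^{2-\theta-o(1)}$, and constructed such sets with $\theta=1/4$.

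\begin{theorem}\label{thm:turan}
If $[M]$ has a hexagon-free subset of size $M^{1-\theta-o(1)}$ for all large $M$, then $f(n,11,7)\ge n^{2-36\theta/37-o(1)}$.
\end{theorem}

Our last result concerns the logarithm in Theorem~\ref{thm:JMMS}. The authors of \cite{JMMS} remark that new ideas seem to be needed to reduce it. Their proof repeatedly glues two copies of a configuration along a common set of vertices. In the language of entropy, this step is the copy lemma, which originates in the work of Zhang and Yeung \cite{ZY}. In Section~\ref{sec:barrier} we define a \emph{closed family of patterns}, which records one consistent outcome for every possible sequence of such steps.

\begin{theorem}\label{thm:barrier}
There is a closed family of patterns in which every hypergraph is linear and tripartite, and any $e\ge1$ edges span at least $e+\log_2e+2$ vertices.
\end{theorem}

Thus arguments that use only these steps and Shannon's inequalities can improve Theorem~\ref{thm:JMMS} by at most an additive constant. In particular, they cannot prove Conjecture~\ref{conj:GL} for any $e\ge5$. The proof is a short adaptation of Hrushovski's amalgamation construction \cite{Hr,Evans}.

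We do not decide Conjecture~\ref{conj:GL}. The hypergraphs in Theorems~\ref{thm:main} and~\ref{thm:six} still contain the configurations in question, and Theorem~\ref{thm:barrier} limits only one class of proofs.

\subsection{Proof overview and notation}

A \emph{triangle} consists of three edges that meet pairwise in three distinct vertices. A \emph{wicket} consists of the three rows and two of the columns of a $3\times3$ array of vertices. The three vertices of the missing column are its \emph{ends}. Triangles can be avoided at small cost using Behrend's sets. Once they are gone, every $(11,7)$-configuration contains a wicket in which at least two pairs of ends are covered by edges.

We start with a base hypergraph whose edges satisfy $x+y+z=0$. There the three ends of a wicket also sum to zero, so any edge through two of them is the missing column $f$. We then give each vertex a second coordinate, and require the second coordinates of an edge over the base edge $g$ to sum to a vector $P(g)$. Now the ends need not close up. Instead, the edges covering different pairs of ends differ by a vector $\partial P$, the sum of $P$ over the rows minus its sum over the columns.

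Kong, Shangguan and Wang \cite{KSW} used a twist of this kind to exclude complete grids, for which $\partial P$ must vanish. Their argument does not apply to a wicket that fails to close, as then $\partial P$ is unconstrained. Our new ingredient is that the covering edges all lie over the \emph{same} base edge $f$. We may therefore restrict the edges over $f$ to a hyperplane whose normal $\lambda(f)$ depends on $f$. This costs very little density and forces $\langle\lambda(f),\partial P\rangle=0$.

We choose $\lambda$ and $P$ so that, up to terms that cancel in $\partial P$,
\[
\langle\lambda(f),P(g)\rangle=\sum_j(x[j]-x'[j])^2(y[j]-y'[j])^2(z[j]-z'[j])^2
\]
for $g=(x,y,z)$ and $f=(x',y',z')$. This expression vanishes on the three rows, since each shares a vertex with $f$, and it is nonnegative on the columns. Hence the wicket must collapse to a single edge in the base. The expression has bounded rank per coordinate, so the base makes up a fixed power of the whole hypergraph. This gives the power saving in the count.

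Throughout, hypergraphs are $3$-uniform, and edges of a tripartite hypergraph are written as ordered triples. We write $x[j]$ for the $j$th coordinate of a vector $x$. A set is \emph{progression-free} if $a+a'=2b$ implies $a=a'=b$ for its elements. By Behrend's theorem \cite{Beh}, $[M]$ has a progression-free subset of size $M\exp(-O(\sqrt{\log M}))$. For an odd prime $p$, a subset of $[(p-1)/2]$ with this property keeps it modulo $p$, so $\F_p$ has a progression-free subset of size $p\exp(-O(\sqrt{\log p}))$.

\textbf{Organisation of the paper.} Section~\ref{sec:main} describes the relevant configurations, gives the main construction and proves Theorem~\ref{thm:main}. Section~\ref{sec:variants} proves Theorems~\ref{thm:six} and~\ref{thm:turan}. Section~\ref{sec:barrier}, which is independent of the others, proves Theorem~\ref{thm:barrier}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

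\subsection{Frames}

We will project wickets to smaller hypergraphs, so we need a version in which vertices may coincide.

\begin{definition}
A \emph{frame} in a linear tripartite hypergraph is a list of vertices $x_i,y_i,z_i$ for $i\in[3]$, not necessarily distinct, such that the five triples
\begin{gather*}
C_1=(x_1,y_1,z_1),\qquad C_2=(x_2,y_2,z_2),\\
R_1=(x_1,y_2,z_3),\qquad R_2=(x_3,y_1,z_2),\qquad R_3=(x_2,y_3,z_1)
\end{gather*}
are edges. Its \emph{ends} are $x_3,y_3,z_3$, and we put $C_3=(x_3,y_3,z_3)$. The frame is \emph{trivial} if $C_1=C_2$. It is \emph{tight} if at least two of the three pairs of ends are contained in edges.
\end{definition}

By linearity, a frame is determined by $C_1$ and $C_2$, and in a trivial frame all six triples are equal. The definition is invariant under cyclically permuting the three parts. Every tripartite wicket is a nontrivial frame. Indeed, its rows match the vertices of one column to those of the other according to a permutation of the parts without fixed points, and exchanging the columns inverts this $3$-cycle.

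For a function $g$ on triples with values in an abelian group, we define
\[
\partial g=g(R_1)+g(R_2)+g(R_3)-g(C_1)-g(C_2)-g(C_3).
\]
Each of the nine listed vertices appears once with each sign. Therefore $\partial g=0$ whenever $g$ is a sum of functions that each depend on only one vertex of the triple.

Part (i) of the next lemma also appears in \cite{Vaj}.

\begin{lemma}\label{lem:classify}
Let $F$ be a linear tripartite hypergraph with no triangle.
\begin{itemize}
\item[(i)] If $F$ has six edges and at most ten vertices, then it consists of a nontrivial frame and an edge containing at least two of its ends.
\item[(ii)] If $F$ has seven edges and at most eleven vertices, then it consists of a nontrivial tight frame and two further edges. Either each of these contains two ends, or one of them is $C_3$ and the other contains an end.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that three edges $a,b,c$ share a vertex $v$, and let $U$ be their union, so $|U|=7$. Any other edge has at most one vertex in $U$, since otherwise it violates linearity or forms a triangle with two of $a,b,c$. For each other edge, choose two of its vertices outside $U$. These pairs are distinct and form a triangle-free graph $J$ on $V(F)\setminus U$.

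In case (i), $J$ would have three edges on at most three vertices, which is impossible. So all degrees are at most two, and at least $18-10=8$ vertices have degree two. The intersection graph of the edges of $F$ is then triangle-free, has maximum degree at most three, and has eight or nine edges. Deleting a vertex of minimum degree leaves at least six edges on five vertices, which form $K_{2,3}$ by Mantel's theorem. The corresponding five edges of $F$ form a wicket. The sixth edge meets at least two of them, and can do so only at ends.

In case (ii), the degrees in each part sum to seven. If all degrees were at most two, there would be at least twelve vertices. So $a,b,c,v$ as above exist, and $J$ has four edges on at most four vertices. Thus $J$ is a four-cycle $w_1w_2w_3w_4$. By linearity, the corresponding edges of $F$ are $e_i=\{w_i,w_{i+1},u_i\}$ with $u_i\in U$, where indices are taken modulo four.

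The vertices $u_i$ and $u_{i+1}$ are distinct by linearity. They do not lie together in one of $a,b,c$, as this would create a triangle. In particular $u_i\ne v$. Also $u_i\ne u_{i+2}$, since otherwise $e_i,e_{i+1},e_{i+2}$ form a triangle. None of $a,b,c$ meets both $\{u_1,u_3\}$ and $\{u_2,u_4\}$, so one of these pairs lies in a single one of them. We may assume that $a=\{v,u_1,u_3\}$. Then $a,e_2,e_4$ are the rows and $e_1,e_3$ are the columns of a wicket with ends $v,u_2,u_4$. If $u_2$ and $u_4$ lie in different edges among $b,c$, the first alternative holds. Otherwise the second one does.
\end{proof}

\begin{lemma}\label{lem:distinct}
In a linear tripartite hypergraph with no triangle, the nine vertices of a nontrivial frame are distinct.
\end{lemma}

\begin{proof}
If $x_1=x_2$, then $y_1\ne y_2$ and $z_1\ne z_2$ because $C_1\neq C_2$, and so $C_1,C_2,R_2$ form a triangle. Hence $x_1\ne x_2$, and by symmetry $y_1\ne y_2$ and $z_1\ne z_2$. If $x_3=x_1$, then $R_2=C_1$ and so $z_1=z_2$. If $x_3=x_2$, then $R_2=C_2$ and so $y_1=y_2$. Thus $x_1,x_2,x_3$ are distinct, and the other parts follow by symmetry.
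\end{proof}

An \emph{additive system} is a tripartite hypergraph whose parts lie in three copies of an abelian group $\Gamma$, and whose edges all satisfy $x+y+z=c$ for some fixed $c\in\Gamma$. It is necessarily linear. For $B\subseteq\Gamma$, let $S(c,B)$ be the additive system of all such triples with $x-y\in B$.

\begin{lemma}\label{lem:additive}
\begin{itemize}
\item[(i)] If $B$ is progression-free, then any three edges of $S(c,B)$ of the form $(x,y,z)$, $(x,y',z')$, $(x',y,z')$ are equal. In particular, $S(c,B)$ has no triangle.
\item[(ii)] Every frame in an additive system satisfies $x_3+y_3+z_3=c$ and
\begin{equation}\label{eq:kappa}
x_1-y_3=x_2-y_1=x_3-y_2.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $x'-x=y'-y=:d$. So $B$ contains $x-y$ and $x-y\pm d$, which forces $d=0$. Every tripartite triangle has the stated form, since its three intersection vertices lie in different parts.

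For (ii), add the equations of the three rows and subtract those of $C_1$ and $C_2$. This gives the first assertion. Comparing $R_3$ with $C_1$, and $R_2$ with $C_2$, gives \eqref{eq:kappa}.
\end{proof}

Let $\cH$ be a linear tripartite hypergraph, $W$ an abelian group and $P\colon E(\cH)\to W$ a function. The \emph{extension} $\cH[P]$ has vertex set $V(\cH)\times W$. Its edges are the triples $((x,\xi),(y,\eta),(z,\zeta))$ such that
\[
f=(x,y,z)\in E(\cH)\qquad\text{and}\qquad\xi+\eta+\zeta=P(f).
\]
We say that such an edge \emph{lies over} $f$. The extension is linear, the edges over a fixed $f$ form an additive system, and frames in $\cH[P]$ project to frames in $\cH$.

\begin{lemma}\label{lem:defect}
Let $\cH$ be an additive system. Consider a frame in $\cH[P]$, and let $C_i$, $R_i$ and $\partial$ refer to its projection. Suppose that an edge $b$ of $\cH[P]$ contains two ends of the frame. Then $C_3\in E(\cH)$ and $b$ lies over $C_3$. Moreover, the third vertex of $b$ is obtained from the third end by subtracting $\partial P$ from its $W$-coordinate.
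\end{lemma}

\begin{proof}
The projection of $b$ contains two vertices of $C_3$, so it equals $C_3$ by Lemma~\ref{lem:additive}(ii). Add the $W$-equations of the rows and subtract those of the two columns. This shows that the $W$-coordinates of the ends sum to $P(C_3)+\partial P$. Those of $b$ sum to $P(C_3)$.
\end{proof}

\subsection{The construction}\label{sec:construction}

Let $m\ge1$ and $r\ge4$ be integers, and let $Q$ be a prime with $8mr^6<Q\le16mr^6$. Put
\[
D=6m+1,\qquad N=r^m,\qquad G=Q^D.
\]
Let $A\subseteq[\lfloor r/2\rfloor]$ and $B\subseteq\F_Q$ be progression-free. We build the hypergraph in three layers.

\medskip
\textbf{The base.} The parts of $\cH_0$ are $[r]^m$, $[r]^m$ and $\{-2r,\dots,-1\}^m$. Its edges are the triples with $x+y+z=0$ and $x-y\in A^m$. Thus
\[
(r|A|/2)^m\le e(\cH_0)\le N^2.
\]

\textbf{The second layer.} For integer triples $f=(x',y',z')$ and $g=(x,y,z)$, each with sum zero, let
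\[
k(f,g)=(x-x')^2(y-y')^2(z-z')^2.
\]
Fix $f$, substitute $z=-x-y$, and regard $k(f,\cdot)$ as a polynomial in $x,y$ over $\F_Q$. It equals $(xyz)^2$ plus terms of degree at most five. Let
\[
I=\{(a,b):a\ge1,\ b\ge2,\ a+b\le5\},
\]
so $|I|=6$. Every polynomial of degree at most five is a linear combination of the monomials $x^ay^b$ with $(a,b)\in I$ and of powers of $x$, $y$ and $z$. Indeed, the only other monomials are $x^{d-1}y$ with $2\le d\le5$, and these are obtained by expanding $(x+y)^d$. Hence there are $\lambda_{ab}(f)\in\F_Q$ such that, modulo $Q$,
\begin{equation}\label{eq:rank}
k(f,g)=(xyz)^2+\sum_{(a,b)\in I}\lambda_{ab}(f)x^ay^b+\phi_f(x)+\psi_f(y)+\chi_f(z)
\end{equation}
for some one-variable polynomials $\phi_f,\psi_f,\chi_f$.

For an edge $f=(x,y,z)$ of $\cH_0$, write $f[j]=(x[j],y[j],z[j])$. Define $P(f),\lambda(f)\in\F_Q^D$ by
\begin{align*}
P(f)&=\Big(\big(x[j]^ay[j]^b\big)_{j\in[m],\,(a,b)\in I},\ \sum_{j=1}^m(x[j]y[j]z[j])^2\Big),\\
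\lambda(f)&=\Big(\big(\lambda_{ab}(f[j])\big)_{j\in[m],\,(a,b)\in I},\ 1\Big).
\end{align*}
Let $\cH_1$ consist of those edges of $\cH_0[P]$ that satisfy
\begin{equation}\label{eq:test}
\xi-\eta\in B^D\qquad\text{and}\qquad\langle\lambda(f),\xi-\eta\rangle=t_f,
\end{equation}
where $f$ is the base edge. We choose each $t_f\in\F_Q$ to maximise the number of edges over $f$. Then
\begin{equation}\label{eq:H1}
e(\cH_1)\ge e(\cH_0)\,G|B|^D/Q.
\end{equation}

\textbf{The third layer.} This layer uses the cubic twist of Kong, Shangguan and Wang \cite{KSW}; see also the earlier grid-free construction of Gishboliner and Shapira \cite{GS}. For an edge of $\cH_1$ with second coordinates $(\xi,\eta,\zeta)$, let
\[
P'=\big(\xi[j]\,\eta[j]^2\big)_{j\in[D]}\in\F_Q^D.
\]
Let $\cH_2$ consist of those edges of $\cH_1[P']$ whose third coordinates $(\sigma,\tau,\upsilon)$ satisfy $\sigma-\tau\in B^D$. Then $e(\cH_2)=e(\cH_1)\,G|B|^D$.

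\begin{lemma}\label{lem:notriangle}
The hypergraphs $\cH_1$ and $\cH_2$ are linear and have no triangle.
\end{lemma}

\begin{proof}
Linearity is inherited by extensions. By Lemma~\ref{lem:additive}(i), the three edges of a triangle lie over a single edge $f$ of $\cH_0$. Their second coordinates then lie in $S(P(f),B^D)$, so they agree by the same lemma. This proves the claim for $\cH_1$. Applying the lemma once more to the third coordinates proves it for $\cH_2$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Every tight frame in $\cH_1$ projects to a trivial frame in $\cH_0$.
\end{lemma}

\begin{proof}
Let $C_i$, $R_i$ and $\partial$ refer to the projected frame, and let $\xi_3,\eta_3,\zeta_3$ be the second coordinates of the ends. By Lemma~\ref{lem:defect}, $f=C_3$ is an edge of $\cH_0$, and every edge covering a pair of ends lies over $f$. Depending on which pair it covers, the value of $\xi-\eta$ on such an edge is
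\[
\xi_3-\eta_3-\partial P,\qquad\xi_3-\eta_3+\partial P\qquad\text{or}\qquad\xi_3-\eta_3.
\]
Since the frame is tight, at least two of these three expressions have inner product $t_f$ with $\lambda(f)$. As $Q$ is odd, it follows that $\langle\lambda(f),\partial P\rangle=0$.

Define the integer $K(g)=\sum_{j=1}^mk(f[j],g[j])$. By \eqref{eq:rank}, the functions $K(g)$ and $\langle\lambda(f),P(g)\rangle$ differ modulo $Q$ by a sum of functions of single vertices of $g$. Therefore $\partial K\equiv0\pmod Q$. Each of $R_1,R_2,R_3,C_3$ shares a vertex with $f$, so $K$ vanishes on these four triples. We conclude that
\[
K(C_1)+K(C_2)\equiv0\pmod Q.
\]
Each term $k(f[j],C_i[j])$ lies between $0$ and $4r^6$, and $Q>8mr^6$. So all these terms vanish.

In particular, for every $j$, the triples $C_1[j]$ and $C_3[j]$ agree in some position. The $j$th coordinates form a frame in $S(0,A)$, which has no triangle. By Lemma~\ref{lem:distinct}, this frame is trivial. This holds for all $j$, so $C_1=C_2$.
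\end{proof}

\begin{lemma}\label{lem:grid}
If a frame in $\cH_2$ has $C_3\in E(\cH_2)$, then it projects to a trivial frame in $\cH_1$.
\end{lemma}

\begin{proof}
The projection to $\cH_1$ is tight, so by Lemma~\ref{lem:key} all six triples lie over one edge $f$ of $\cH_0$. Fix $j\in[D]$, and write $\xi_i,\eta_i,\zeta_i\in\F_Q$ for the $j$th entries of the second coordinates. These form a frame in $S(P(f)[j],B)$.

All six triples are edges of $\cH_2$. Taking the signed sum of their equations in the third coordinate gives $\partial P'=0$, and so
\[
0=\xi_1(\eta_2^2-\eta_1^2)+\xi_2(\eta_3^2-\eta_2^2)+\xi_3(\eta_1^2-\eta_3^2).
\]
By \eqref{eq:kappa}, we have $(\xi_1,\xi_2,\xi_3)=(\eta_3+\kappa,\eta_1+\kappa,\eta_2+\kappa)$ for some $\kappa$. The right-hand side therefore equals $-(\eta_1-\eta_2)(\eta_2-\eta_3)(\eta_3-\eta_1)$. Two of the $\eta_i$ coincide, so the frame in coordinate $j$ is trivial by Lemma~\ref{lem:distinct}. Since $j$ was arbitrary, the result follows.
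\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound the number of $(11,7)$-configurations in $\cH_2$. By Lemma~\ref{lem:notriangle}, each is of one of the two types in Lemma~\ref{lem:classify}(ii).

A configuration of the first type is determined by $C_1$, $C_2$ and the two covered pairs of ends. By Lemma~\ref{lem:key}, $C_1$ and $C_2$ lie over the same edge of $\cH_0$. At most $G^4$ edges of $\cH_2$ lie over each edge of $\cH_0$. So there are at most $3N^2G^8$ configurations of this type.

For the second type, $C_1$ and $C_2$ lie over the same edge of $\cH_1$, by Lemma~\ref{lem:grid}. There are at most $N^2G^2$ edges in $\cH_1$, and at most $G^2$ edges of $\cH_2$ lie over each. This leaves at most $N^2G^6$ frames. The last edge contains one of the three ends, and $\cH_2$ has maximum degree at most $NG^2$. So there are at most $3N^3G^8$ configurations of this type. In total, the number of $(11,7)$-configurations is at most
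\begin{equation}\label{eq:count}
6N^3G^8=6(NG^2)^4/N.
\end{equation}

Given a large $n$, we now set
\[
m=\lfloor(\log n)^{1/3}\rfloor,\qquad r=\Big\lfloor\frac{n^{1/(73m+12)}}{16m}\Big\rfloor,
\]
and take $A$ and $B$ from Behrend's theorem. The number of vertices of $\cH_2$ is
\[
(2+2^m)NG^2\le3\cdot2^m(16m)^{12m+2}r^{73m+12}\le(16mr)^{73m+12}\le n.
\]
We add isolated vertices to reach exactly $n$. In the other direction,
\[
NG^2\ge r^{73m+12}\ge n\,(32m)^{-73m-12}.
\]
Both $\log r$ and $\log Q$ are $\Theta((\log n)^{2/3})$. Hence
\[
e(\cH_2)\ge(NG^2)^2\Big(\frac{|A|}{2r}\Big)^m\Big(\frac{|B|}{Q}\Big)^{2D}\frac1Q\ge n^2\exp\big(-O((\log n)^{2/3})\big).
\]
Finally, $N=r^m=n^{1/73-o(1)}$, so \eqref{eq:count} is at most $n^{4-1/73+o(1)}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:six} and~\ref{thm:turan}}\label{sec:variants}

\subsection{Six edges}

In a $(10,6)$-configuration, only one pair of ends need be covered. We then compare the remaining end with the third vertex of the covering edge. These two vertices share only a base \emph{vertex}, so the hyperplane must be attached to that vertex. We make it detect the first coordinate in which the frame is nontrivial. This requires a much larger group, inside which we can no longer afford to avoid triangles. The following fact will control them.

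\begin{lemma}\label{lem:small}
Let $p$ be an odd prime and let $2\le k\le5$. In an additive system over $\F_p^t$, any $k$ edges span at least $k+3$ vertices.
\end{lemma}

\begin{proof}
We first show that the incidence vectors of the $k$ edges are linearly independent over $\F_p$. In the support of a dependency, every covered vertex has degree at least two. So each part contains at most two covered vertices. By linearity, the support must consist of four edges on six vertices, any two of which meet in a vertex of degree two. Any two of the four coefficients then sum to zero, which is impossible as $p$ is odd.

Suppose that the edges span $v$ vertices. The functions from these vertices to $\F_p$ that sum to zero on every edge form a space of dimension $v-k$. Those that are constant on each part form a subspace of dimension two. Now translate the three parts so that one edge becomes $(0,0,0)$, and apply a linear functional that separates two vertices in the same part. This gives a function outside the subspace, so $v-k\ge3$.
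\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $p$ be a large prime, and put $L=\lceil\sqrt{\log p}\rceil$ and $N=p^L$. Take $B\subseteq\F_p$ from Behrend's theorem, and let $\cH_0=S(0,B^L)$, an additive system over $\F_p^L$. Let $W=\F_p^t$ with $t\ge e(\cH_0)$, and put $G=|W|$. Choose $P\colon E(\cH_0)\to W$ so that the vectors $P(f)$ are linearly independent.

For a vertex $v$ in the first part of $\cH_0$, define $q_v\colon E(\cH_0)\to\F_p$ as follows. If $x=v$, then $q_v(x,y,z)=0$. Otherwise,
\[
q_v(x,y,z)=(x[i]-v[i])^2\,y[i],\qquad\text{where }i=\min\{j:x[j]\ne v[j]\}.
\]
For $v$ in the other two parts, define $q_v$ by cyclically permuting the roles of $x,y,z$. Choose linear functionals $\lambda_v$ on $W$ such that $\lambda_v(P(f))=q_v(f)$ for all $f$.

Given values $t_v\in\F_p$, let $\cH$ consist of those edges of $\cH_0[P]$ in which every vertex $(v,\omega)$ satisfies $\lambda_v(\omega)=t_v$. If the $t_v$ are independent and uniform, each edge is kept with probability $p^{-3}$. So we can fix them to have
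\[
e(\cH)\ge N^2G^2(|B|/p)^Lp^{-3}.
\]

\emph{Configurations without a triangle.} By Lemma~\ref{lem:classify}(i), such a configuration consists of a frame and an edge $b$ containing two ends. We claim that the frame projects to a trivial frame in $\cH_0$. By cyclic symmetry, we may assume that $b$ contains the ends in the second and third parts. Let $(x_3,\xi_3)$ be the remaining end. By Lemma~\ref{lem:defect}, $b$ contains $(x_3,\xi_3-\partial P)$. Both of these vertices lie in edges of $\cH$, so
\[
\partial q_{x_3}=\lambda_{x_3}(\partial P)=0.
\]
Suppose that the projected frame is nontrivial, and let $i$ be the first coordinate in which it is nontrivial. Then $x_1,x_2,x_3$ agree before coordinate $i$. By Lemma~\ref{lem:distinct}, their $i$th coordinates $a_1,a_2,a_3$ are distinct. Using \eqref{eq:kappa}, we obtain
\begin{align*}
\partial q_{x_3}&=(a_1-a_3)^2(y_2[i]-y_1[i])+(a_2-a_3)^2(y_3[i]-y_2[i])\\
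&=(a_1-a_3)^2(a_3-a_2)+(a_2-a_3)^2(a_1-a_3)\\
&=(a_1-a_3)(a_2-a_3)(a_2-a_1)\ne0.
\end{align*}
This contradiction proves the claim. Hence there are at most $3N^2G^4$ configurations without a triangle.

\emph{Configurations with a triangle.} By Lemma~\ref{lem:additive}(i), each triangle of $\cH$ lies over a single base edge. So $\cH$ has at most $N^2G^3$ triangles. Let $F$ be a $(10,6)$-configuration containing a triangle $T$. Mark the vertices of $T$, and whenever an edge of $F$ has two marked vertices, mark its third vertex. We claim that, after this process stops, marking one suitable further vertex and continuing will mark all of $F$.

When the process first stops, let $3+j$ be the number of fully marked edges, and let $U$ be the set of unmarked vertices. If $j=3$, there is nothing to prove. Otherwise, the marked edges all lie over the same base edge as $T$, so they span at least $j+6$ vertices by Lemma~\ref{lem:small}. Thus $|U|\le4-j$, and each of the other $3-j$ edges has at least two vertices in $U$.
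\begin{itemize}
\item If $j=2$, we mark either vertex of $U$.
\item If $j=1$, then by linearity each of the two remaining edges has exactly two vertices in $U$. They share one of these, and we mark it.
\item If $j=0$, then by linearity some remaining edge has exactly two vertices in $U$. Marking one of them marks the other, and leaves at most two unmarked vertices. By linearity, each of the last two edges contains an unmarked vertex, and they do not both contain two. So one of them becomes fully marked, and then so does the other.
\end{itemize}
This proves the claim. Two vertices of $\cH$ lie in at most one edge, so $F$ is determined, up to $O(1)$ choices, by $T$ and one more vertex. There are therefore $O(N^2G^3\cdot NG)$ configurations with a triangle.

For $n$ large in terms of $p$, choose $t$ maximal with $3NG\le n$, and add isolated vertices. Then $NG>n/(3p)$ and $(|B|/p)^L=p^{-O(1)}$. Hence $e(\cH)\ge p^{-C}n^2$ for an absolute constant $C$. The number of $(10,6)$-configurations is $O(n^4/N)$, where $N\ge\exp((\log p)^{3/2})$. Taking $p$ between $\delta^{-1/C}/2$ and $\delta^{-1/C}$ completes the proof.
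\end{proof}

\subsection{Hexagon-free sets}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
We use the hypergraph $\cH_1$ from Section~\ref{sec:construction}. Take $A$ from Behrend's theorem, and let $B\subseteq[\lfloor Q/6\rfloor]$ be hexagon-free of size $Q^{1-\theta-o(1)}$. Setting $d_1=0$ in the definition shows that $B$ is progression-free, and it remains so modulo $Q$.

Suppose that $\cH_1$ contains an $(11,7)$-configuration. By Lemmas~\ref{lem:classify} and~\ref{lem:key}, it has a nontrivial tight frame lying over a single base edge. The edges over a base edge form an additive system. So by Lemma~\ref{lem:additive}(ii), the edge covering a pair of ends is $C_3$.

Fix $j\in[D]$, and write $\xi_i,\eta_i$ for the $j$th entries of the second coordinates. Let $u_1,u_2,u_3\in B$ be the values of $\xi-\eta$ on $C_1,C_2,C_3$, and let $v_1,v_2,v_3\in B$ be its values on $R_3,R_2,R_1$. By \eqref{eq:kappa}, there is $\kappa\in\F_Q$ such that
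\[
u_i\equiv\kappa+d_i,\qquad v_i\equiv\kappa-d_i,\qquad\text{where }(d_1,d_2,d_3)=(\eta_3-\eta_1,\ \eta_1-\eta_2,\ \eta_2-\eta_3).
\]
Thus $u_1+v_1=u_2+v_2=u_3+v_3$ and $\sum u_i=\sum v_i$ hold modulo $Q$. Since $B\subseteq[\lfloor Q/6\rfloor]$, they also hold in $\Z$. So the six integers are $c\pm(u_i-c)$, where $c=\sum u_i-(u_1+v_1)$ and $\sum(u_i-c)=0$. As $B$ is hexagon-free, they are all equal. Hence $\eta_1=\eta_2$ and $\xi_1=\xi_2$. This holds for every $j$, so the frame is trivial, a contradiction.

Now take $m=\lfloor(\log n)^{1/3}\rfloor$ and $r=\lfloor n^{1/(37m+6)}/(16m)\rfloor$. As before, $\cH_1$ has at most $n$ vertices, while $NG=n^{1-o(1)}$ and $G=n^{36/37+o(1)}$. By \eqref{eq:H1},
\[
e(\cH_1)\ge n^{2-o(1)}(|B|/Q)^D=n^{2-36\theta/37-o(1)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:barrier}}\label{sec:barrier}

We first describe the class of arguments in question. One starts with a random edge of a linear hypergraph with $n^{2-o(1)}$ edges. At each step, one takes a second copy of the random vertices obtained so far, conditionally independent of the first given a chosen subset of them. Shannon's inequalities are then used to show that enough of the resulting vertices are distinct. The following definition records the information available to such an argument, with $h(U)$ playing the role of the entropy of $U$ divided by $\log n$.

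\begin{definition}
A \emph{pattern} is a pair $(F,h)$, where $F$ is a finite hypergraph and $h$ is a monotone submodular function on the subsets of $V(F)$ with $h(\emptyset)=0$.

A \emph{doubling} of $(F,h)$ over $B\subseteq V(F)$ is a pattern $(F',h')$ together with two embeddings of $F$ into $F'$. The embeddings must preserve $h$, agree on $B$ and together cover $V(F')$, and we require that
\[
h'(V(F'))=2h(V(F))-h(B).
\]

A family of patterns is \emph{closed} if it contains a single edge with $h(U)=\min(|U|,2)$, and contains a doubling of each of its members over each subset of vertices.
\end{definition}

The displayed equation expresses conditional independence. The two embeddings may agree on more than $B$, since an argument has no control over further coincidences beyond what the inequalities imply. If an argument of this kind forces a configuration, then that configuration appears in every closed family.

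\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
For $U\subseteq V(F)$, let $e(U)$ be the number of edges inside $U$, and let $\Delta(U)=|U|-e(U)$ be its deficiency. The function $\Delta$ is submodular. Let $\cK$ be the class of finite tripartite hypergraphs in which
\begin{equation}\label{eq:class}
e(U)\le2^{\Delta(U)-2}\qquad\text{for all }U.
\end{equation}
If $e\ge1$ edges have union $U$, then $e\le e(U)\le2^{|U|-e-2}$. So they span at least $e+\log_2e+2$ vertices. In particular, every member of $\cK$ is linear and has $\Delta\ge0$.

For $F\in\cK$, define
\[
h_F(B)=\min\{\Delta(U):B\subseteq U\subseteq V(F)\}.
\]
This function is monotone and vanishes on the empty set. Applying the submodularity of $\Delta$ to two minimisers shows that it is submodular. For a single edge it equals $\min(|B|,2)$. It remains to show that the patterns $(F,h_F)$ with $F\in\cK$ admit doublings of the same form.

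Fix $F\in\cK$ and $B\subseteq V(F)$. Let $C$ be a largest set containing $B$ with $\Delta(C)=h_F(B)$. Then every proper superset of $C$ has deficiency at least $\Delta(C)+1$. Let $F'$ consist of two copies $F_1,F_2$ of $F$, identified along $C$ and otherwise disjoint. It is tripartite.

For $U\subseteq V(F')$, put $U_i=U\cap V(F_i)$ and $U_0=U\cap C$. Then
\[
\Delta(U)=\Delta(U_1)+\Delta(U_2)-\Delta(U_0).
\]
By submodularity,
\[
\Delta(U_i)-\Delta(U_0)\ge\Delta(U_i\cup C)-\Delta(C).
\]
The right-hand side is nonnegative, and it is at least one if $U_i\ne U_0$. In particular, $\Delta(U)\ge\max(\Delta(U_1),\Delta(U_2))$.

We check \eqref{eq:class} for $F'$. If $U$ lies inside one copy of $F$, it holds by assumption. Otherwise $\Delta(U_i)\le\Delta(U)-1$ for both $i$, and so
\[
e(U)\le e(U_1)+e(U_2)\le2\cdot2^{\Delta(U)-3}.
\]
Thus $F'\in\cK$. Since $\Delta(U)\ge\Delta(U_i)$ for every $U$, the function $h_{F'}$ agrees with $h_F$ on each copy of $F$. Finally,
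\[
h_{F'}(V(F'))=2\Delta(V(F))-\Delta(C)=2h_F(V(F))-h_F(B).
\]
Hence $(F',h_{F'})$ is a doubling of $(F,h_F)$ over $B$.
\end{proof}

\section{Concluding remarks}

The construction in Section~\ref{sec:construction} removes every tight frame that is nontrivial in the base. The configurations that remain come from the later layers. It is natural to treat each new layer as the base for another. The obstacle is that the second layer is much larger than the first, with $G=N^{36+o(1)}$, so the last layer would always dominate. An analogue of Lemma~\ref{lem:key} with $G\le N^{1+o(1)}$, in a form that can be iterated, would be a promising route to a counterexample to Conjecture~\ref{conj:GL}.

Our argument needs an edge through two ends of a wicket, and says nothing about the wicket itself. Since polynomial supersaturation holds for $e=4$ and fails for $e=6$ and $e=7$, it would be very interesting to decide the case $e=5$. A positive answer would settle Ruzsa's question mentioned in the introduction. By Theorem~\ref{thm:barrier}, it cannot be obtained from conditional copying and Shannon's inequalities alone.

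\end{document}
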